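\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MA}{\mathcal{M}(\mathcal{A})}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\jn}{\mathbin{\mathring{\vee}}}
\newcommand{\OS}{\mathrm{OS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Optimal Orlik--Solomon models for arbitrary manifold arrangements}
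\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, L\"u and Wu computed the cohomology ring of the complement of a manifold arrangement from Orlik--Solomon algebras and relative cochains, assuming that the intersection poset is locally geometric. We remove this assumption and study how small the model can be. For every poset and every coefficient ring, the cohomology ring is computed by a model with $W$ summands, where $W$ measures the Whitney homology of the poset, and this number is optimal. We also attach to every intersection poset a canonical Orlik--Solomon algebra. It is the smallest homogeneous associative one, and it gives an $E_\infty$ model of the complement. Associativity can force an Orlik--Solomon model to have on the order of $W^2$ summands, while a model of matrix type with $W^2$ summands always exists. In particular, the complement of a central complex subspace arrangement with total Betti number $b$ has an associative rational model of dimension $b^2$.
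\end{abstract}

\maketitle

\section{Introduction}

For complex hyperplane arrangements, Orlik and Solomon \cite{OS} described the cohomology ring of the complement by an algebra built from the intersection lattice. For subspace arrangements this lattice need not be geometric. The cohomology groups are then given by the homology of its lower intervals \cite{GM}, and the product was found in \cite{Yu,DGM,dLS}.

\vskip .2cm
Bibby \cite{Bi} and Dupont \cite{Du} obtained models for abelian and hypersurface arrangements by combining local Orlik--Solomon algebras with the cohomology of the layers. Chen, L\"u and Wu \cite{CLW} carried this over to a manifold arrangement $\A$ in a smooth manifold $M$, with complement $\MA$ and quasi-intersection poset $\fL$. Their main theorem says that, \emph{if $\fL$ is locally geometric}, then $H^*(\MA)$ is isomorphic as an algebra to the cohomology of
\begin{equation}\label{shape}
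A(F,\hC)=\bigoplus_{p\in\fL}F_p\otimes\hC_p .
\end{equation}
Here $F_p$ is the top piece of the Orlik--Solomon algebra of $[\zero,p]$, and $\hC_p$ is a cochain complex of the pair $(M,M-M_p)$. Zakharov \cite{Za} treats other arrangements by passing to the Boolean lattice, which has $2^m$ elements when there are $m$ submanifolds.

\vskip .2cm
In this paper $\fL$ is arbitrary. Fix a principal ideal domain $\Bbbk$ and a commutative $\Bbbk$-algebra $R$ of coefficients; the choice $\Bbbk=\mathbb{Z}$ allows every commutative ring. Put $w(\zero)=1$. For $p>\zero$, let $w(p)$ be the least rank of a complex of free $\Bbbk$-modules whose homology is the reduced homology $\tilde H_*((\zero,p);\Bbbk)$ of the open interval. Set
$$W=\sum_{p\in\fL}w(p).$$
Over a field, $w(p)$ is the total reduced Betti number of $(\zero,p)$. If $\fL$ is locally geometric, then $w(p)=|\mu(\zero,p)|$. We call $\sum_p\rank F_p$ the \emph{size} of (\ref{shape}). The work has two parts.
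\begin{itemize}
\item[(A)] We replace the Orlik--Solomon algebra by a \emph{resolution} $F$ of $\fL$ (Definition \ref{res}). Every resolution admits a product, possibly not associative, and this suffices to compute the cohomology ring.
\item[(B)] We ask what it costs to have an associative product on cochains. The answer depends on whether the product is required to be \emph{homogeneous}, that is, to send $F_p\otimes F_q$ into $F_{p\vee q}$, as it does in \cite{CLW,Za}.
\end{itemize}

The main result is the following.

\begin{thm}\label{A}
Let $\A$ be a manifold arrangement with any finite quasi-intersection poset $\fL$. There is a resolution $F$ with a product, depending only on $\fL$ and $\Bbbk$, such that $\rank F_p=w(p)$ for all $p$ and
$$H^*(A(F,\hC))\cong H^*(\MA;R)\quad\text{as algebras.}$$
These ranks are optimal. Every finite lattice is the intersection lattice of a manifold arrangement for which, with $R=\Bbbk$, even an isomorphism of modules forces $\rank F_p\geq w(p)$ for all $p$.
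\end{thm}

For homogeneous associative products there is a best choice.

\begin{thm}\label{B}
There is a canonical resolution $\OS(\fL)$ with a homogeneous, associative and graded commutative product, and it has the following properties.
\begin{enumerate}
\item $A(\OS(\fL),\hC)$ is quasi-isomorphic to $C^*(\MA;R)$ as a differential algebra, and also as an $E_\infty$-algebra.
\item $\OS(\fL)$ is a subquotient of every resolution with a homogeneous associative product. Over a field it is the only such resolution of least size.
\item If $\fL$ is locally geometric, then $A(\OS(\fL),\hC)$ is the model of \cite{CLW}. If $\Bbbk$ is a field and every element of $\fL$ is a join of atoms, then $\OS(\fL)$ has size $W$ only when $\fL$ is locally geometric.
\end{enumerate}
\end{thm}

The size of $\OS(\fL)$ can be exponential in $W$ (Example \ref{runs}). One would like a model that is associative and has size $W$, at the price of homogeneity. This is impossible by a quadratic margin, and quadratic size can always be reached with a model of a different shape.

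\begin{thm}\label{C}
\
\begin{enumerate}
\item For every manifold arrangement, $H^*(\MA;R)$ is the cohomology ring of an associative differential algebra with $W^2$ summands. Each summand computes $H^*(M_p,M_p-M_q)$, up to a shift, for some $p,q\in\fL$.
\item Let $\Bbbk$ be a field and $\fL$ a lattice. Let $h$ be the largest integer such that $\tilde H_{h-2}((\zero,p);\Bbbk)\neq0$ for some $p>\zero$. Then $\fL$ has a resolution of size at most $W^{\max(1,h-2)}$ with an associative graded commutative product.
\item For every $m$ there is an arrangement of $3m+3$ linear subspaces of $\mathbb{C}^6$ such that, over any field, $h=4$ and $W\leq24m+8$, while every resolution with an associative product has size at least $m^2$. So the exponent $2$ given by (2) for $h=4$ is optimal.
\end{enumerate}
\end{thm}

In the algebraic case, cochains can be replaced by the cohomology groups $\cH_p=H^*(M,M-M_p)$. This gives finite models; the algebra $E(F,\cH)$ below is defined in Section \ref{matrix}.

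\begin{cor}\label{D}
Let $\Bbbk=R=\Q$. Suppose that $\A$ consists of smooth subvarieties of a smooth complex projective variety, or of linear subspaces of $\mathbb{C}^n$. Let $\fL$ be its intersection poset or its poset of layers, and let $F$ be as in Theorem \ref{A}. Then:
\begin{enumerate}
\item $H^*(\MA)\cong H^*(A(F,\cH))$ as algebras;
\item $A(\OS(\fL),\cH)$ is a commutative rational model of $\MA$;
\item $E(F,\cH)$ is an associative rational model of $\MA$. In the linear case its dimension is $b^2$, where $b$ is the total Betti number of $\MA$.
\end{enumerate}
\end{cor}

Two questions remain open. The algebra in Theorem \ref{C}(1) is not of the shape (\ref{shape}), and we do not know whether associative models of that shape can have size $O(W^2)$ when $h>4$. Also, Theorem \ref{C}(3) concerns the shape (\ref{shape}) only, and we do not claim that $b^2$ is optimal among all differential algebras.

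\vskip .2cm
\noindent\textbf{Comparison with earlier work.}
\begin{itemize}
\item Theorems \ref{A} and \ref{B} each contain the main theorem of \cite{CLW}, from which we take the presheaf $\hC$ and the form of the product. The additive statement for general posets is due to Petersen \cite{Pe} and Tosteson \cite{To}.
\item Zakharov \cite{Za} gives multiplicative models over Boolean and locally geometric posets. Corollary \ref{D} uses his theorem, and that of Yuzvinsky \cite{Yu}, as input. By Theorem \ref{B}(2), the Boolean model cannot be smaller than that of $\OS(\fL)$.
\item Chen \cite{Ch} computes products for subspace arrangements with cellular posets. Bibby and Ramsey \cite{BR} give a presentation of the Orlik--Solomon algebra of a locally geometric poset. Our definition of $\OS(\fL)$ is modelled on the detection of Orlik--Solomon classes by flags \cite{OS}.
\item Non-associative products on minimal resolutions, and their associativity in length three, are ideas of Buchsbaum and Eisenbud \cite{BE}. It is known that associativity can fail on a minimal resolution \cite{Av,Ka}, and that subspace complements can have nontrivial Massey products \cite{DS}. Theorem \ref{C}(3) turns this kind of obstruction into a quadratic lower bound.
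\item Theorem \ref{C}(1) combines a resolution of the extension by zero, as in \cite{Pe}, with Ext algebras of constant sheaves, as in \cite{CG}.
\end{itemize}

Section 2 introduces resolutions of a poset, and Section 3 the coefficient presheaf and its filtration. Theorem \ref{A} is proved in Section 4, and associative products are studied in Section 5. Section 6 applies the results to colorings of hypergraphs. The appendix proves Theorem \ref{C}(3).

\section{Preliminaries}

\subsection{Manifold arrangements}
A manifold arrangement $\A$ is a finite family of closed submanifolds of $M$ that is locally diffeomorphic to a subspace arrangement. Write $p\jn q$ for the set of minimal upper bounds of $p$ and $q$ in a poset. A \emph{quasi-intersection poset} is a finite family $\{M_p\}_{p\in\fL}$ of nonempty unions of components of intersections, ordered by reverse inclusion, such that
$$M_\zero=M,\qquad \MA=M-\bigcup_{p>\zero}M_p,\qquad M_p\cap M_q=\bigsqcup_{s\in p\jn q}M_s .$$
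The family of all nonempty intersections is always an example. Until Section \ref{matrix} we only use that the $M_p$ are closed subsets of $M$ with these properties.

\begin{lem}\label{lat}
Each interval $[\zero,u]$ is a lattice. For $x\in M$, the set $\{p\mid x\in M_p\}$ is an interval $[\zero,\pi(x)]$. An intersection $M_{p_1}\cap\dots\cap M_{p_n}$ is the disjoint union of the $M_s$, where $s$ runs over the minimal upper bounds of $p_1,\dots,p_n$.
\end{lem}
\begin{proof}
Two different elements $s,s'\in p\jn q$ cannot both lie below $u$, since $M_s\cap M_{s'}$ is empty and $M_u$ is not. This proves the first claim. The set $\{p\mid x\in M_p\}$ is a finite down-set containing an upper bound of any two of its elements, which proves the second. Finally, if $\pi(x)$ is an upper bound of $p_1,\dots,p_n$, then exactly one minimal upper bound lies in the lattice $[\zero,\pi(x)]$.
\end{proof}

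\subsection{Resolutions of a poset}

\begin{defn}\label{res}
An \textbf{$\fL$-complex} is a chain complex $(F,\partial)$ with a decomposition $F=\bigoplus_{p\in\fL}F_p$ into graded free $\Bbbk$-modules, such that:
\begin{itemize}
\item $F_\zero=\Bbbk\cdot1$ lies in degree $0$, and the other $F_p$ lie in positive degrees;
\item each $F(u)=\bigoplus_{p\leq u}F_p$ is a subcomplex.
\end{itemize}
It is a \textbf{resolution} if $F(u)$ is acyclic for every $u>\zero$. A \textbf{morphism} is a chain map that fixes $1$ and preserves all $F(u)$. Homotopies must also preserve all $F(u)$.

A \textbf{product} on $F$ is a family of chain maps $\cdot_u:F(u)\otimes F(u)\to F(u)$ with unit $1$, compatible with the inclusions $F(u)\subseteq F(u')$. It is associative, or graded commutative, if every $\cdot_u$ is. It is \textbf{homogeneous} if $F_p\cdot_uF_q\subseteq F_{p\vee q}$, with the join taken in $[\zero,u]$.
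\end{defn}

We write $F({<}p)=\bigoplus_{q<p}F_q$ and $\bar F_p=F(p)/F({<}p)$. Thus $\bar F_p$ is $F_p$ with the diagonal part $\bar\partial$ of the differential. All $\fL$-complexes have finite rank, except $N$ below.

\begin{example}
(1) Let $B_p$ have as basis the chains $\zero<p_1<\dots<p_i=p$, in degree $i$. Identify $B(u)$ with the augmented chain complex of the cone $(\zero,u]$. Then $B$ is a resolution, and $H_i(\bar B_p)=\tilde H_{i-2}((\zero,p))$ for $p>\zero$.

(2) Let $T(u)$ be the exterior algebra on generators $e_a$ of degree $1$, one for each atom $a\leq u$, with $\partial e_a=1$. Let $T_p$ be spanned by the monomials in $T(p)$ whose atoms have join $p$. Every cycle $x$ equals $\partial(e_ax)$, so $T$ is a resolution. Its product is homogeneous.

(3) Using tensor algebras in place of exterior algebras gives a resolution $N$. If $F$ is a resolution with an associative product, choose elements $e_a\in F_a$ with $\partial e_a=1$. They define a multiplicative morphism $\phi:N\to F$.
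\end{example}

\begin{lem}\label{comp}
Let $F$ and $G$ be resolutions.
\begin{enumerate}
\item There is a morphism $f:F\to G$, unique up to homotopy. Hence $f$ is a homotopy equivalence and induces homotopy equivalences $\bar F_p\to\bar G_p$.
\item $F$ admits a product.
\item For any products on $F$ and $G$, the maps $f(x\cdot_uy)$ and $f(x)\cdot_uf(y)$ are homotopic, by homotopies compatible with the inclusions.
\end{enumerate}
\end{lem}
\begin{proof}
We define each map on basis elements, by induction on degree.

(1) For $x\in F_p$ with $p>\zero$, the element $f(\partial x)$ is a cycle of the acyclic complex $G(p)$. Let $f(x)\in G(p)$ be a chain that it bounds. A homotopy $k$ from $f'$ to $f$ is obtained in the same way from the cycle $f(x)-f'(x)-k(\partial x)$.

(2) Let $x\in F_p$ and $y\in F_q$ with $p,q>\zero$, and let $s\in p\jn q$. Choose $x\cdot_sy\in F(s)$ with boundary the cycle $\partial x\cdot_sy+(-1)^{|x|}x\cdot_s\partial y$. For $u\geq p,q$, put $x\cdot_uy=x\cdot_sy$, where $s$ is the join of $p$ and $q$ in $[\zero,u]$.

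(3) Proceed as in (2), with the cycle $f(x\cdot_sy)-f(x)\cdot_sf(y)-k_s\partial(x\otimes y)$ of $G(s)$. The homotopy $k_s$ is zero when $x$ or $y$ is $1$.
\end{proof}

\begin{prop}\label{min}
Every resolution satisfies $\rank F_p\geq w(p)$ for all $p$, and some resolution attains equality for all $p$.
\end{prop}
\begin{proof}
The inequality holds because $\bar F_p$ is homotopy equivalent to $\bar B_p$. For existence, suppose that $F$ has been constructed on $[\zero,p)$. Lemma \ref{comp}(1), which uses no joins, applies to this poset. It shows that $F({<}p)$ has the homology of $B({<}p)$, namely $\tilde H_{*-1}((\zero,p))$. Take a free complex $K$ of rank $w(p)$, in nonnegative degrees, with this homology. Over a principal ideal domain there is a quasi-isomorphism $K\to F({<}p)$. Let $F(p)$ be its mapping cone.
\end{proof}

\section{The coefficient presheaf and its filtration}

For $U\subseteq M$ open, let $\hat C^*(U)$ be the singular cochains with coefficients in $R$, modulo those that vanish on the members of some open cover. Then $\hat C^*$ is a flabby sheaf of differential algebras, and $C^*(U)\to\hat C^*(U)$ is a quasi-isomorphism; see \cite[I.6, III.1]{Br} and \cite[Section 5.2]{CLW}. We use normalized cochains when discussing $E_\infty$ structures.

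For a closed set $Z$, let $\Gamma_Z$ be the complex of global sections supported in $Z$. Put $\hC_p=\Gamma_{M_p}$, so that $H^*(\hC_p)=\cH_p$. If $c\in\hC_p$ and $c'\in\hC_q$, then $cc'$ is supported in $M_p\cap M_q$. It therefore has a unique decomposition
$$cc'=\sum_{s\in p\jn q}(cc')_s,\qquad (cc')_s\in\hC_s .$$
This decomposition commutes with the coboundary $\delta$, so it passes to $\cH$.

Number the elements of $\fL$ as $p_0=\zero,p_1,\dots,p_n$, so that $p_i<p_j$ implies $i<j$. The closed sets $Y_i=\bigcup_{j\geq i}M_{p_j}$ satisfy $Y_i-Y_{i+1}=\pi^{-1}(p_i)$. Let $D_i$ be the complex of sections over $M-Y_{i+1}$ supported in $\pi^{-1}(p_i)$. In particular, $D_0=\hat C^*(\MA)$.

\begin{lem}\label{filt}
Restriction identifies $\Gamma_{M_p\cap Y_i}/\Gamma_{M_p\cap Y_{i+1}}$ with $D_i$ if $p\leq p_i$. Otherwise this quotient is zero.
\end{lem}
\begin{proof}
The restriction of $\Gamma_{M_p\cap Y_i}$ to $M-Y_{i+1}$ has kernel $\Gamma_{M_p\cap Y_{i+1}}$. Its image is supported in $M_p\cap\pi^{-1}(p_i)$. This set is $\pi^{-1}(p_i)$ if $p\leq p_i$, and is empty otherwise. Conversely, a section with such a support glues with the zero section on $M-(M_p\cap Y_i)$, and the result extends to $M$ by flabbiness.
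\end{proof}

\section{Construction of the main model}

\subsection{The model and its cohomology}
Let $F$ be an $\fL$-complex, and let $\mathcal{C}$ be $\hC$ or $\cH$. Put $A(F,\mathcal{C})=\bigoplus_pF_p\otimes\mathcal{C}_p$, where $x\otimes c$ has degree $|c|-|x|$. For $x=\sum_{q\leq p}x_q\in F(p)$ and $c\in\mathcal{C}_p$, we write $x\otimes c$ for $\sum_qx_q\otimes c$, where $c$ is mapped to $\mathcal{C}_q$ in the $q$-th term. The differential is
$$d(x\otimes c)=\partial x\otimes c+(-1)^{|x|}x\otimes\delta c .$$
If $F$ has a product, then for $x\in F_p$, $y\in F_q$, $c\in\mathcal{C}_p$ and $c'\in\mathcal{C}_q$ we define
\begin{equation}\label{prod}
(x\otimes c)(y\otimes c')=(-1)^{|c||y|}\sum_{s\in p\jn q}(x\cdot_sy)\otimes(cc')_s .
\end{equation}

\begin{lem}\label{leib}
Formula (\ref{prod}) remains valid for $x\in F(p)$ and $y\in F(q)$. The product satisfies the Leibniz rule, and it is associative if the product of $F$ is. If $F$ is a resolution, the ring $H^*(A(F,\mathcal{C}))$ does not depend on $F$ or on its product.
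\end{lem}
\begin{proof}
Let $x\in F_{p'}$ and $y\in F_{q'}$ with $p'\leq p$ and $q'\leq q$. Each $s\in p\jn q$ lies above exactly one $s'\in p'\jn q'$, and $x\cdot_sy=x\cdot_{s'}y$. Moreover, $(cc')_{s'}$ is the sum of the $(cc')_s$ with $s\geq s'$. This proves the first claim. The Leibniz rule follows, because $\partial x\in F(p)$ and $\partial y\in F(q)$.

By Lemma \ref{lat}, both triple products are sums over the minimal upper bounds $t$ of three elements. Up to the same sign, their terms are $((x\cdot_ty)\cdot_tz)\otimes(cc'c'')_t$ and $(x\cdot_t(y\cdot_tz))\otimes(cc'c'')_t$. This gives associativity.

The morphisms and homotopies of Lemma \ref{comp}(1) induce maps and homotopies of $A(-,\mathcal{C})$. The homotopies of Lemma \ref{comp}(3) can be inserted in (\ref{prod}) in place of $\cdot_s$. This proves the last claim.
\end{proof}

Let $\varepsilon:A(F,\hC)\to\hat C^*(\MA)$ send $1\otimes c$ to $c|_{\MA}$, and send the summands with $p>\zero$ to zero.

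\begin{thm}\label{main}
If $F$ is a resolution, then $\varepsilon$ is a quasi-isomorphism. It is multiplicative for every product on $F$.
\end{thm}
\begin{proof}
Sections in $\hC_p$ with $p>\zero$ vanish on $\MA$, and so do their products with other sections. Hence $\varepsilon$ is a multiplicative chain map. The subcomplexes
$$A^i=\bigoplus_pF_p\otimes\Gamma_{M_p\cap Y_i}$$
form a finite filtration. By Lemma \ref{filt}, $A^i/A^{i+1}\cong F(p_i)\otimes D_i$. For $i>0$ the complex $F(p_i)$ is free, bounded below and acyclic, hence contractible. So $A^1$ is acyclic. Finally, $\varepsilon$ is the projection onto $A^0/A^1=D_0$.
\end{proof}

\subsection{Optimality}

\begin{prop}\label{test}
Let $\fL$ be a finite lattice and $R=\Bbbk$. There is a manifold arrangement with intersection lattice $\fL$ for which the following holds. If $F$ is an $\fL$-complex and $H^*(A(F,\hC))\cong H^*(\MA)$ as modules, then $F$ is a resolution.
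\end{prop}
\begin{proof}
Let $M=\prod_{t\in\fL}\mathbb{CP}^1$. Let $M_p$ be defined by $z_t=\infty$ for all $t\not\geq p$. These submanifolds are distinct, intersect cleanly, and satisfy $M_p\cap M_q=M_{p\vee q}$.

Choose a cocycle $\theta$ supported at $\infty$ that generates $H^2(\mathbb{CP}^1,\mathbb{C};\Bbbk)$, the cohomology of the pair $(\mathbb{CP}^1,\mathbb{CP}^1-\{\infty\})$. For $I\subseteq\fL$, put $\theta_I=\prod_{t\notin I}\mathrm{pr}_t^*\theta$. By the K\"unneth formula, the cocycles $\theta_I$ with $p\leq\bigwedge I$ lie in $\hC_p$ and give a basis of $\cH_p$. Filtering by $p$, we see that the natural map
$$\bigoplus_{I\subseteq\fL}F\big({\textstyle\bigwedge}I\big)\otimes\theta_I\longrightarrow A(F,\hC)$$
is a quasi-isomorphism for every $\fL$-complex $F$.

Taking $F$ to be a resolution shows that $H^*(\MA)$ is free, of rank the number of $I$ with $\bigwedge I=\zero$. For general $F$, these $I$ already contribute a free summand of that rank. So an isomorphism forces all other summands to be acyclic. Now take $I=\{p\}$.
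\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first part follows from Proposition \ref{min}, Lemma \ref{comp}(2) and Theorem \ref{main}. The second follows from Propositions \ref{test} and \ref{min}.
\end{proof}

\section{Product structure}

\subsection{The Orlik--Solomon algebra of an arbitrary poset}
Call a subcomplex $J$ of an $\fL$-complex $F$ \emph{null} if $J=\bigoplus_{p>\zero}J_p$ with $J_p\subseteq F_p$. The sum of all null subcomplexes is null; we denote it by $J(F)$.

\begin{defn}
The \textbf{Orlik--Solomon algebra} of $\fL$ is $\OS(\fL)=T/J(T)$.
\end{defn}

\begin{lem}
$\OS(\fL)$ is a resolution, and it inherits the product of $T$.
\end{lem}
\begin{proof}
The saturation of a null subcomplex is null. So $T/J(T)$ is torsion free, hence free. Consider the span of the products $x\cdot_sy$, where $x\in J(T)_p$, $y\in T_q$ and $s\in p\jn q$. By homogeneity it is graded by $\fL$, with no part at $\zero$. By the Leibniz rule it is a subcomplex. Hence it lies in $J(T)$, and the product descends. For $u>\zero$, multiplication by $e_a$ contracts $\OS(\fL)(u)$, where $a\leq u$ is any atom.
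\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\OS=\OS(\fL)$.

(1) The statement on differential algebras follows from Lemma \ref{leib} and Theorem \ref{main}. The surjection operad, an $E_\infty$ operad, acts naturally on normalized cochains \cite{BF}. An operation $\omega(c_1,\dots,c_n)$ vanishes on a simplex if some $c_i$ vanishes on all its faces. So the action passes to $\hat C^*$, and $\omega(c_1,\dots,c_n)$ is supported in the intersection of the supports of the $c_i$. For $x_i\in\OS(p_i)$ and $c_i\in\hC_{p_i}$, put
$$\omega(x_1\otimes c_1,\dots,x_n\otimes c_n)=\pm\sum_s(x_1\cdot_s\cdots\cdot_sx_n)\otimes\omega(c_1,\dots,c_n)_s .$$
Here the sign is the Koszul sign, and $s$ runs over the minimal upper bounds of the $p_i$. This is well defined by the argument of Lemma \ref{leib}. The operad axioms can be checked separately for each minimal upper bound $s$ of all the inputs. There they hold because $\OS(s)$ is associative and graded commutative, and the tensor product of such an algebra with an algebra over an operad is again an algebra over that operad. The map $\varepsilon$ preserves all operations.

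(2) Let $F$ have a homogeneous associative product. Then $\phi:N\to F$ preserves the grading by $\fL$, so its kernel is null. The kernel of $N\to T$ is null too, and hence $N/J(N)=T/J(T)$. Thus the subalgebra $\phi(N)$ of $F$ maps onto $\OS$. Over a field, equality of sizes gives $F=\phi(N)\cong\OS$.

(3) Let $\fL$ be locally geometric. The classical Orlik--Solomon algebras of the intervals $[\zero,u]$ form a resolution $F$, which is the quotient of $T$ by a null subcomplex; see \cite[Section 2.3]{CLW}. So $F$ maps onto $\OS$. Each $F_p$ lies in a single degree, so $\rank F_p=w(p)\leq\rank\OS_p$. Therefore $F=\OS$, and (\ref{prod}) is the product of \cite{CLW}.

For the converse, work in a lattice $[\zero,u]$. Size $W$ means that $\bar\partial=0$ on $\OS$. If $x\in\OS_p$ and $a\not\leq p$ is an atom, then the $p$-component of $\partial(e_ax)=x-e_a\partial x$ is $x$. By induction, $\OS_p\neq0$ for every $p$.

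Suppose that $[\zero,u]$ is not geometric. Since all its elements are joins of atoms, there are $p$ and an atom $a\not\leq p$ such that $s=p\vee a$ does not cover $p$. Choose an atom $b$ with $p<p\vee b<s$, and choose $0\neq x\in\OS_p$. Then $y=e_ae_bx$ lies in $\OS_s$, and
$$\bar\partial y=-e_ax+e_ae_bx'\qquad\text{for some }x'\in\OS(p).$$
Every term of $\partial(e_ae_bx')$ has a factor $e_a$ or $e_b$, so it has no $p$-component. The $p$-component of $\partial(\bar\partial y)$ is therefore $-x\neq0$. Hence $\bar\partial y\neq0$.
\end{proof}

\begin{rem}
Theorem \ref{B}(1) shows that the model carries the Steenrod operations. If $R=\mathbb{Z}$ and $\MA$ is nilpotent of finite type, the model determines its homotopy type by Mandell's theorem \cite{Ma}.
\end{rem}

\begin{cor}
Let $R=\Bbbk$ be a field. Let $\rho:\fL\to\mathbb{Z}$ be strictly increasing, with $\rho(\zero)=0$ and $\rho(s)\leq\rho(p)+\rho(q)$ for $s\in p\jn q$; an example is codimension on the poset of layers. There is a spectral sequence of algebras converging to $H^*(\MA)$ with
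$$E_1=H^*(M)\oplus\bigoplus_{p>\zero}\tilde H_{*-2}((\zero,p))\otimes H^*(M,M-M_p),$$
where the summand of $p$ lies in column $-\rho(p)$.
\end{cor}
\begin{proof}
The filtration of $A(\OS(\fL),\hC)$ by $\rho$ is finite and multiplicative. Its graded pieces are sums of the complexes $\overline{\OS}_p\otimes\hC_p$.
\end{proof}

\subsection{Associative products that are not homogeneous}

\begin{proof}[Proof of Theorem \ref{C}(2)]
We first split $T$ by Gaussian elimination. Suppose that $x\in T_p$ has $\bar\partial x\neq0$. Choose a functional $\lambda$, supported on the part of $T_p$ of degree $|x|-1$, with $\lambda(\partial x)=1$. Then
$$y\longmapsto\lambda(y)\,\partial x+\lambda(\partial y)\,x$$
is a chain projection onto $\langle x,\partial x\rangle$ that preserves every $T(u)$. Its kernel is a smaller resolution. Repeating this, we write $T$ as the direct sum of two-dimensional acyclic complexes and a resolution with $\bar\partial=0$. The latter has size $W$ and top degree $h$. The lower degree of each two-dimensional summand is at least $2$.

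Let $F$ be the sum of that resolution and the two-dimensional summands of lower degree at most $h-2$. Then $F$ is a resolution of top degree $h$. The inclusion $\iota:F\to T$ and the projection $\kappa:T\to F$ are inverse to each other in degrees at most $h-2$. Define
$$x\cdot y=\kappa(\iota(x)\iota(y)).$$
This is a graded commutative product.

Take $x,y,z$ of positive degrees. If their total degree is less than $h$, then both $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ equal $\kappa(\iota(x)\iota(y)\iota(z))$. The associator is a chain map, so in total degree $h$ its values are cycles. These vanish, because $F(u)$ is acyclic for $u>\zero$ and is zero above degree $h$. Thus the product is associative.

If $m$ is the number of atoms, then $m\leq W-1$. So the size of $F$ is at most
$$W+2\sum_{i=2}^{h-2}\binom mi\leq W+\sum_{i=2}^{h-2}(W-1)^i\leq W^{\max(1,h-2)}.\qedhere$$
\end{proof}

\subsection{A model of matrix type}\label{matrix}
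For a closed set $Z\subseteq M$, let $R_Z$ be the constant sheaf on $Z$, extended by zero. For a resolution $F$, consider the complex of sheaves
$$\K_F=\bigoplus_pF_p^\vee\otimes R_{M_p}.$$
Its differential is the transpose of $\partial$, combined with the restrictions $R_{M_q}\to R_{M_p}$ for $q\leq p$. Its stalk at $x$ is $F(\pi(x))^\vee\otimes R$. Hence $\K_F$ is a resolution of $j_!R$, where $j:\MA\to M$ is the inclusion.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $F$ have size $W$. Choose injective resolutions $R_{M_p}\to\mathcal{I}_p$ that are functorial in $p$. For example, resolve in the category of $\fL$-diagrams of sheaves; evaluation at $p$ preserves injectives because its left adjoint is exact. The total complex $\mathcal{J}=\bigoplus_pF_p^\vee\otimes\mathcal{I}_p$ is a bounded below complex of injectives, quasi-isomorphic to $j_!R$. Under composition,
$$\Hom^*(\mathcal{J},\mathcal{J})=\bigoplus_{p,q}\Hom(F_q^\vee,F_p^\vee)\otimes\Hom^*(\mathcal{I}_q,\mathcal{I}_p)$$
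is an associative differential algebra with $W^2$ summands. By adjunction, its cohomology ring is
$$\Ext^*_M(j_!R,j_!R)=\Ext^*_{\MA}(R,R)=H^*(\MA;R),$$
where the Yoneda product is the cup product. The complex $\Hom^*(\mathcal{I}_q,\mathcal{I}_p)$ computes
\begin{equation}\label{ext}
\Ext^*_M(R_{M_q},R_{M_p})=\Ext^*_{M_p}(R_{M_p\cap M_q},R)=H^*(M_p,M_p-M_q).\qedhere
\end{equation}
\end{proof}

By the Thom isomorphism, (\ref{ext}) is the cohomology of $M_p\cap M_q$, shifted and twisted by the normal orientation on each component. Passing to cohomology in the coefficients, we define
$$E(F,\cH)=\bigoplus_{p,q}\Hom(F_q^\vee,F_p^\vee)\otimes\Ext^*(R_{M_q},R_{M_p}).$$
Its product is matrix multiplication, using the Yoneda product and Koszul signs. Its differential is the graded commutator with the differential of $\K_F$. This algebra is $\mathbb{Z}$-graded, and its definition uses no product on $F$.

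\begin{prop}\label{zig}
Let $\Bbbk=R=\Q$. For every resolution $F$, the differential algebras $E(F,\cH)$ and $A(T,\cH)$ are quasi-isomorphic.
\end{prop}
\begin{proof}
For bounded complexes of sheaves $\K$ and $\K'$, put
$$[\K,\K']=\bigoplus_{i,j}\Ext^*(\K^i,\K'^j),$$
with the differential induced by those of $\K$ and $\K'$. These are the morphism complexes of a dg category, which is monoidal under the tensor product of sheaves. We have $E(F,\cH)=[\K_F,\K_F]$.

Put $\K=\K_T$. By Lemma \ref{comp}(1), there is a homotopy equivalence $f:\K_F\to\K$. Consider the upper triangular algebra
$$[\K_F,\K_F]\oplus[\K,\K]\oplus[\K_F,\K][-1]$$
of endomorphisms of the cone of $f$. It projects quasi-isomorphically onto both $[\K_F,\K_F]$ and $[\K,\K]$. So it suffices to treat $[\K,\K]$.

By Lemma \ref{lat}, $\K$ is the tensor product of the complexes $\Q_M\to\Q_{M_a}$, over all atoms $a$. It is a differential coalgebra, with comultiplication $\Delta$ dual to the product of $T$ and with counit $\eta:\K\to\Q_M$. The tensor product of Ext classes with values in $\Q_M$ is the cup product with supports. Hence $[\K,\Q_M]$, with the product $g*g'=(g\otimes g')\Delta$, is $A(T,\cH)$. Define
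$$\Theta:[\K,\Q_M]\to[\K,\K],\qquad\Theta(g)=(1\otimes g)\Delta .$$
This is a unital chain map. Coassociativity gives $\Theta(g)\Theta(g')=\Theta(g*g')$, and the counit axiom gives $\eta\circ\Theta(g)=g$.

It remains to see that composition with $\eta$ is a quasi-isomorphism. It is surjective, and its kernel has a finite filtration whose quotients are shifts of $[\K,\Q_{M_p}]$ with $p>\zero$. By adjunction, this complex depends only on $\K|_{M_p}$. The latter is contractible, since for an atom $a\leq p$ it has the tensor factor $\Q\xrightarrow{\,=\,}\Q$.
\end{proof}

\subsection{Arrangements of subvarieties}
We use the following result of Zakharov \cite[Introduction]{Za}. Let $Z_1,\dots,Z_m$ be subvarieties of a smooth compact complex algebraic variety $M$, all of whose set-theoretic intersections $Z_S$ are smooth. Then the commutative differential algebra
$$\bigoplus_S\Q e_S\otimes H^*(M,M-Z_S),$$
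with the differential and product of Section 4.1, is quasi-isomorphic to $A_{PL}(M-\bigcup Z_i)$. For linear subspaces of $\mathbb{C}^n$, the same algebra is Yuzvinsky's relative atomic algebra, and it is again a rational model of the complement \cite{Yu,FY}.

\begin{proof}[Proof of Corollary \ref{D}]
Apply these results to the $M_a$, with $a$ an atom. By Lemma \ref{lat}, they say that $A(T,\cH)$ is a rational model of $\MA$. Part (1) now follows from Lemma \ref{leib}. Part (2) holds because $T\to\OS(\fL)$ is multiplicative and is a homotopy equivalence. Part (3) follows from Proposition \ref{zig}.

In the linear case every space (\ref{ext}) has dimension one, so $\dim E(F,\cH)=W^2$. The maps $\cH_p\to\cH_q$ for $q<p$ vanish for degree reasons, and $\bar\partial=0$ on $F$. So $A(F,\cH)$ has zero differential, and $b=W$.
\end{proof}

\section{Application to chromatic configuration spaces of hypergraphs}

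Let $G$ be a hypergraph on $\{1,\dots,n\}$ whose edges have at least two vertices, and let $X$ be a connected smooth manifold of positive dimension. Let $\mathrm{Conf}(X,G)\subseteq X^n$ be the space of colorings of the vertices by points of $X$ in which no edge is monochromatic. It is the complement of an arrangement of diagonals. The intersection lattice $L_G$ consists of the partitions generated by sets of edges, and a partition with $k$ blocks corresponds to a copy of $X^k$.

For graphs, $L_G$ is geometric, and this is the case treated in \cite{CLW}. For hypergraphs it usually is not. Theorems \ref{A}, \ref{B} and \ref{C}(1) apply to every $G$, and so does Corollary \ref{D} when $X$ is projective.

\begin{example}\label{runs}
Let $n=2m$, and let $G$ have the edges $\{i,i+1,\dots,i+m\}$ for $1\leq i\leq m$. Then $\mathrm{Conf}(X,G)$ is the space of sequences with no $m+1$ consecutive equal terms. Any two edges meet, so $L_G$ is the lattice of intervals in $\{1,\dots,m\}$, including the empty one.

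Let $F$ be the augmented chain complex of a path. It has generators $1$, then $v_i$ at $\{i\}$, and $\epsilon_i$ at $\{i,i+1\}$, with $\partial v_i=1$ and $\partial\epsilon_i=v_{i+1}-v_i$. This is a resolution with $\bar\partial=0$, so $W=2m$. Put
$$v_iv_j=-v_jv_i=\epsilon_i+\dots+\epsilon_{j-1}\qquad(i\leq j),$$
and let all other products of elements of positive degree vanish. This product is associative. So $H^*(\mathrm{Conf}(X,G);R)$ is the cohomology ring of a differential algebra with $2m$ summands.

On the other hand, $\OS(L_G)=T$. Indeed, suppose that $0\neq x\in J(T)_{[i,j]}$ has least degree. Write $x=x'e_j$, where $x'$ does not involve $e_j$. The components of $\partial x$ at intervals not containing $j$ add up to $\pm x'\neq0$, and they lie in $J(T)$. This is a contradiction. By Theorem \ref{B}(2), every resolution with a homogeneous associative product has size at least $2^m$.
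\end{example}

\section{Appendix: proof of Theorem \ref{C}(3)}

\subsection{The arrangement}
Let $V=E_{12}\oplus E_{13}\oplus E_{23}$ be a direct sum of three complex planes. In $E_{ij}$, choose $2m$ distinct lines $\ell_{ij}^u$ and $\ell_{ji}^u$, for $1\leq u\leq m$. For $\{i,j,k\}=\{1,2,3\}$, put
$$a_i^u=\ell_{ij}^u\oplus\ell_{ik}^u .$$
Let $\fL$ be the lattice of sums of the $3m+3$ planes $a_i^u$ and $E_{ij}$, ordered by inclusion. It is the intersection lattice of their annihilators in $V^*\cong\mathbb{C}^6$. Its atoms are these planes, and its top element is $V$.

The sum of any two of the planes $a_i^u$ contains some $E_{ij}$. Filter $\bar T_p$ by the number of atoms $a_i^u$ in a monomial. The associated graded complex splits according to the set $S$ of these atoms. If $|S|\geq2$, the sum of $S$ contains some $E_{ij}$, and multiplication by $e_{E_{ij}}$ contracts the summand of $S$. Over all $p$, there remain $8(3m+1)$ monomials, each of degree at most $4$. Hence $W\leq24m+8$ and $h\leq4$.

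\subsection{A nonzero class}
Fix $u,v,w$, and abbreviate
$$a=a_1^u,\quad b=a_2^v,\quad c=a_3^w,\quad f=E_{12},\quad g=E_{23},\quad k=E_{13}.$$
Consider
$$z=e_ae_fe_be_c+e_ae_be_ge_c\in\bar N_V .$$
We have $a+b+c=V$. Deleting any of $a,b,c$ from either word leaves a sum of dimension at most $5$. So $\bar\partial z=-e_ae_be_c+e_ae_be_c=0$.

\begin{lem}\label{nz}
The cycle $z$ is not a boundary in $\bar N_V$. In particular, $h=4$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the exterior algebra on six symbols $a,f,b,g,c,k$, with $\partial$ equal to $1$ on each. Regard the symbols, in this order, as the vertices of a hexagon. Let $\Lambda'$ be the subcomplex spanned by the monomials that are not vertex covers of the hexagon.

Map $N$ to $\Lambda$ by sending the generators of all $a_1^{u'}$, $a_2^{v'}$ and $a_3^{w'}$ to $a$, $b$ and $c$ respectively, and those of $E_{12},E_{23},E_{13}$ to $f,g,k$. Suppose that a word maps to a vertex cover. Then, for each $E_{ij}$, the word contains either $E_{ij}$ or two atoms $a_i^{u'}$ and $a_j^{v'}$. So its letters span $V$. We therefore obtain a chain map $\bar N_V\to\Lambda/\Lambda'$.

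Taking complements identifies $\Lambda/\Lambda'$, up to signs of basis vectors, with the augmented cochain complex of the simplicial complex of independent sets of the hexagon. The image of $z$ is a $1$-cochain with values $\pm1$ on the edges $\{g,k\}$ and $\{f,k\}$, and zero on the other edges. It takes the value $\pm1$ on the closed edge path $f,k,b,c,f$. So it is not a coboundary.
\end{proof}

\subsection{The lower bound}
Let $F$ be a resolution with an associative product, and let $\phi:N\to F$ be a multiplicative morphism. The elements $p=a+b$ and $q=b+c$ have dimension $4$, and $f\leq p$ and $g\leq q$. We claim that $F_p\neq0$ or $F_q\neq0$.

Suppose that both vanish. Then $\phi(e_ae_fe_b)\in F(p)$ is a sum of elements of $F_{p'}$ with $\dim p'\leq3$. Since $\dim c=2$, its product with $\phi(e_c)$ lies in $F({<}V)$. In the same way, $\phi(e_a)\phi(e_be_ge_c)$ lies in $F({<}V)$. So $\phi(z)=0$ in $\bar F_V$. But $\phi:\bar N_V\to\bar F_V$ is a homotopy equivalence by Lemma \ref{comp}(1). This contradicts Lemma \ref{nz} and proves the claim.

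Now fix $v$. Since $u$ and $w$ were arbitrary, $F$ is nonzero either at all $m$ elements
$$a_1^u+a_2^v=E_{12}\oplus\ell_{13}^u\oplus\ell_{23}^v,$$
or at all $m$ elements
$$a_2^v+a_3^w=E_{23}\oplus\ell_{21}^v\oplus\ell_{31}^w .$$
As $u$, $v$ and $w$ vary, all these elements of $\fL$ are distinct. Hence $F$ has size at least $m^2$. \qed

\end{document}
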